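\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dT}{d_{\mathcal T}}
\newcommand{\dM}{d_{\mathcal M}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\md}{mod}

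\begin{document}

\title[The horofunction boundary of moduli space]{The horofunction boundary of moduli space is the tropical moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the horofunction compactification of the moduli space of Riemann surfaces with the Teichm\"uller metric. Its boundary is the moduli space of tropical curves of total length one, attached by the hybrid topology. We prove that the same happens in general: for the Kobayashi distance on any hyperbolically embedded complement of a simple normal crossing divisor, the horofunction boundary is the dual complex of the divisor. For moduli space and its finite covers, we compute every horofunction and the Gromov product of any two of them, and we classify the bi-infinite distance minimizing geodesics. As an application, a Teichm\"uller geodesic embeds isometrically in some finite cover of moduli space exactly when both of its foliations are weighted multicurves.
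\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $S$ be an oriented surface of genus $g$ with $n$ punctures, $3g-3+n\ge 1$, and let $\T$ be its Teichm\"uller space. Fix a subgroup $\Gamma$ of finite index in the mapping class group and put $\M=\T/\Gamma$. The pure mapping class group gives the moduli space $\M_{g,n}$. The Teichm\"uller metric $\dT$ descends to
$$\dM(X,Y)=\min_{f\in\Gamma}\dT(X,fY).$$

The geometry of $\M$ at infinity has been studied from several directions.
\begin{enumerate}
\item Farb and Masur \cite{FM1} proved that the Teichm\"uller rays which eventually minimize distance in moduli space are the Strebel rays, and they reconstructed the Deligne--Mumford compactification from these rays. The large scale geometry of $\dM$ was described by Farb--Masur \cite{FM2} and Leuzinger \cite{Le}.
\item The dual complex of the Deligne--Mumford boundary is the space $\Delta_{g,n}$ of tropical curves of total length one \cite{ACP}. Chan, Galatius and Payne \cite{CGP} used it to find exponentially many cohomology classes on $\M_g$.
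\item The dual complex of a normal crossing divisor can be attached to the complement of the divisor, by recording the relative sizes of the logarithms of its local equations. This is the \emph{hybrid compactification} of Morgan--Shalen \cite{MS} and Boucksom--Jonsson \cite{BJ}. See Odaka \cite{Od} for the case of stacks.
\end{enumerate}
In this paper we show that the hybrid compactification is the one produced by the intrinsic metric, both for moduli space and for a large class of complex manifolds.

\subsection{Horofunction boundary}
Gromov \cite{Gro} compactified a proper metric space by taking limits of its distance functions modulo constants. The new functions are called horofunctions, and those that are limits along geodesic rays are called Busemann points.

For $\T$ this gives the Gardiner--Masur compactification \cite{GM,LS}. Its Busemann points were found by Walsh \cite{Wa}. There are other horofunctions \cite{Miy1}, and in complex dimension at least two the Busemann points are nowhere dense \cite{AF}. Lou, Su and Tan \cite{LST} proved that two horofunctions which fill the surface have a unique common optimal geodesic, and that segments whose endpoints tend to the two horofunctions converge to it.

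We ask the same questions about the quotient: what are the horofunctions of $\M$, and which pairs of them are joined by a distance minimizing geodesic? For locally symmetric spaces with their Riemannian metric, the first question was answered by Ji and MacPherson \cite{JM}. The coarse models of \cite{FM2,Le} do not answer it for $\M$, because horofunctions are sensitive to bounded changes of the metric.

\subsection{Main results}
By a \emph{ray} or a \emph{line} we mean an isometric embedding of $[0,\infty)$ or of $\R$. Thus rays and lines in $\M$ are globally distance minimizing.

A \emph{weighted multicurve} is a formal sum $A=\sum_j a_j\alpha_j$ of distinct, disjoint, essential simple closed curves with weights $a_j>0$. Put $|A|=\sum_j a_j$. Let $\Delta$ be the space of $\Gamma$-orbits of weighted multicurves with $|A|=1$. We call its points \emph{tropical curves}. For $\M=\M_{g,n}$, passing to the dual graph with edge lengths $a_j$ identifies $\Delta$ with $\Delta_{g,n}$.

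Curves of extremal length less than $1$ on $X\in\T$ are disjoint, so we can define
$$\trop X=\sum_\alpha\max\Big(\frac1{\Ext_X(\alpha)}-1,\,0\Big)\,\alpha,\qquad s(X)=|\trop X|.$$
In the hybrid compactification $\M\sqcup\Delta$, a sequence $X_k\in\M$ tends to $\xi\in\Delta$ when $s(X_k)\to\infty$ and the orbit of $\trop X_k/s(X_k)$ tends to $\xi$. We compare this with the usual definition in \S\ref{sec:hybrid}.

\begin{definition}
For $X\in\T$ and $A=\sum_j a_j\alpha_j$, let $\md_A(X)$ be the largest $t$ such that $X$ contains disjoint annuli about the curves $\alpha_j$ with moduli $ta_j$. For $\xi\in\Delta$, let $\md_\xi(X)$ be the maximum of $\md_A(X)$ over all representatives $A$ of $\xi$. This is a function on $\M$.
\end{definition}

\begin{theorem}\label{thm:moduli}
The identity of $\M$ extends to a homeomorphism from the hybrid compactification $\M\sqcup\Delta$ onto the horofunction compactification of $(\M,\dM)$. The horofunction of a tropical curve $\xi$ is
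$$\Psi_\xi=-\tfrac12\log\md_\xi .$$
From each point of $\M$ there is a finite, nonzero number of rays converging to $\xi$. In particular, every horofunction is a Busemann point.
\end{theorem}

The Teichm\"uller metric is the Kobayashi metric of $\T$ \cite{Ro}, and the identification in Theorem \ref{thm:moduli} turns out to be a general property of Kobayashi metrics. Let $\overline V$ be a compact connected complex manifold, $D$ a simple normal crossing divisor, and $V=\overline V\setminus D$. Recall that $V$ is \emph{hyperbolically embedded} if its infinitesimal Kobayashi metric is bounded below by a Hermitian metric of $\overline V$. This holds for every $D$ if $\overline V$ is hyperbolic. By a theorem of Green \cite{Gr}, it also holds for the complement of $2N+1$ hyperplanes in general position in $\mathbb P^N$.

\begin{theorem}\label{thm:kobayashi}
Suppose that $V=\overline V\setminus D$ is hyperbolically embedded, and let $\Delta(D)$ be the dual complex of $D$. The identity of $V$ extends to a homeomorphism from the hybrid compactification $V\sqcup\Delta(D)$ onto the horofunction compactification of the Kobayashi distance.
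\end{theorem}

In both theorems the metric also determines the cells of the boundary. The horofunction of $\xi$ minus that of $\eta$ is bounded above exactly when $\xi$ lies in the smallest closed cell containing $\eta$. See Propositions \ref{prop:compare} and \ref{prop:compareV}.

To describe the lines of $\M$ we use the following pairing.

\begin{definition}
For $A=\sum_j a_j\alpha_j$ and $B=\sum_l b_l\beta_l$, let $I(A,B)$ be the Euclidean operator norm of the matrix
$$N=\big(\sqrt{a_jb_l}\;i(\alpha_j,\beta_l)\big)_{j,l}.$$
For $\xi,\eta\in\Delta$, let $I(\xi,\eta)$ be the minimum of $I(A,B)$ over all representatives $A$ of $\xi$ and $B$ of $\eta$. A pair attaining it is a \emph{minimal pair}.
\end{definition}

Intersection numbers are integers, so for fixed $\xi$ and $\eta$ only finitely many values $I(A,B)$ lie below any bound. Hence minimal pairs exist.

\begin{theorem}\label{thm:lines}
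Let $\xi,\eta\in\Delta$.
\begin{enumerate}
\item If $X_k\to\xi$ and $Y_k\to\eta$, then
$$\dM(X_k,Y_k)-\tfrac12\log\big(s(X_k)s(Y_k)\big)\longrightarrow\log I(\xi,\eta)\in[-\infty,\infty).$$
\item The lines in $\M$ from $\eta$ to $\xi$, up to translation of the parameter, are in bijection with the $\Gamma$-orbits of minimal pairs that fill $S$. There are finitely many of them.
\end{enumerate}
\end{theorem}

Every line has two endpoints in $\Delta$, so part (2) accounts for all lines. The line of a pair $(A,B)$ is the projection of the geodesic that Lou, Su and Tan attach to the corresponding Busemann points of $\T$. For example, $\M_{0,n}$ contains lines for every $n\ge4$, while $\M_2$ contains none.

\subsection{Idea of the proofs}
The distance $\dM$ is a minimum over an infinite group, so a limit of distance functions on $\T$ need not descend to $\M$. We use an inequality that holds for all markings at once. If $X_k\to\xi$, then suitable lifts satisfy
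$$\Ext_{X_k}(\mu)\ \ge\ (1-o(1))\,s(X_k)\sum_j a_j\,i(\alpha_j,\mu)^2,$$
with an error independent of the foliation $\mu$. This gives the lower bounds. For the upper bounds one marking at a time is enough, and there the inequality is asymptotically an equality. Along a Strebel ray this limit is due to Kerckhoff \cite{Ke} and Walsh \cite{Wa}.

On a general $V$ there is no extremal length. Its place is taken by the functions $u_j=-\log\|\sigma_j\|$, where $\sigma_j$ defines a component of $D$. We show that $\frac12\log u_j$ differs from a $1$-Lipschitz function by an error that tends to zero at that component. In the other direction, the Kobayashi distance of a product is a maximum. A path running towards a stratum of $D$ can therefore travel along the stratum at almost no extra cost. So a horofunction depends only on the ratios of the $u_j$, and not on the position in the stratum.

\subsection{Applications}
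The first application is the counterpart for $\M$ of the convergence theorem of \cite{LST}.

\begin{theorem}\label{thm:convergence}
Let $X_k\to\xi$ and $Y_k\to\eta$, and choose shortest segments from $Y_k$ to $X_k$ in $\M$. If every minimal pair for $\xi,\eta$ fills $S$, then every subsequence of the segments has a further subsequence converging to a line from $\eta$ to $\xi$. If no minimal pair fills $S$, the segments leave every compact set.
\end{theorem}

\begin{corollary}\label{cor:virtual}
A Teichm\"uller geodesic projects to a line in $\T/\Gamma$ for some $\Gamma$ of finite index if and only if its horizontal and vertical foliations are both weighted multicurves.
\end{corollary}

The homology of a dual complex is the top weight part of cohomology; see \cite{CGP}. Theorems \ref{thm:moduli} and \ref{thm:kobayashi} therefore show that this part of the mixed Hodge structure is an invariant of the metric.

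\begin{corollary}
Let $V$ be $\M_{g,n}$, or be as in Theorem \ref{thm:kobayashi} with $\overline V$ projective. Let $N=\dim_{\mathbb C}V$ and let $\partial_hV$ be the horofunction boundary. Then
$$\widetilde H_{k-1}(\partial_hV;\mathbb Q)\cong\operatorname{Gr}^W_{2N}H^{2N-k}(V;\mathbb Q).$$
In particular, by \cite{CGP}, the dimension of $H_{2g-1}(\partial_h\M_g;\mathbb Q)$ grows at least exponentially in $g$.
\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec:pre} collects preliminaries. Theorem \ref{thm:moduli} is proved in \S\ref{sec:horo} and Theorem \ref{thm:lines} in \S\ref{sec:lines}. Section \ref{sec:conv} contains the applications and examples. Theorem \ref{thm:kobayashi} is proved in \S\ref{sec:kob}, which uses no Teichm\"uller theory. Two analytic estimates are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Extremal length}
Let $\MF$ be the space of measured foliations on $S$. Extremal length and intersection number are continuous on $\MF$, and weighted simple closed curves are dense. A subset of $\MF$ is relatively compact if its intersection numbers with each curve are bounded.

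Minsky's inequality $i(\mu,\nu)^2\le\Ext_X(\mu)\Ext_X(\nu)$ \cite{Mi} is an equality for the two foliations of a quadratic differential on $X$. Hence, as in \cite{GM},
\begin{equation}\label{eq:dual}
\Ext_X(\mu)^{1/2}=\max\{i(\mu,\nu):\Ext_X(\nu)\le1\}.
\end{equation}
Kerckhoff's formula \cite{Ke} can then be written in two ways:
\begin{equation}\label{eq:kerckhoff}
e^{\dT(X,Y)}=\max_{\mu\ne0}\Big(\frac{\Ext_X(\mu)}{\Ext_Y(\mu)}\Big)^{1/2}
=\max\{i(\mu,\nu):\Ext_X(\mu)\le1,\ \Ext_Y(\nu)\le1\}.
\end{equation}

A geodesic segment in $\T$ is determined by its endpoints and extends uniquely to a line. We orient the geodesic of a quadratic differential so that the extremal length of the vertical foliation decreases. At time $t$, the moduli of the vertical cylinders have been multiplied by $e^{2t}$. Segments, rays and lines in $\M$ lift to Teichm\"uller geodesics. We often use the same letter for a point of $\M$ and a chosen lift.

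\subsection{Horofunction compactification}
Let $(V,d)$ be a proper geodesic metric space. Its horofunction compactification is the closure of $\{d(\cdot,x):x\in V\}$ in the space of continuous functions modulo constants, with the topology of locally uniform convergence. All these functions are $1$-Lipschitz, so pointwise convergence suffices.

A ray $\mathbf R$ is \emph{optimal} for a horofunction $\psi$ if $\psi(\mathbf R(t))=\psi(\mathbf R(0))-t$ for all $t\ge 0$. An optimal ray starts at each point: take a limit of segments from that point to a sequence defining $\psi$. Conversely, every ray converges to a horofunction for which it is optimal.

\begin{lemma}\label{lem:criterion}
Let $V\sqcup\Delta$ be a metrizable compactification of $V$. Suppose there are functions $\psi_\xi$, $\xi\in\Delta$, no two of which differ by a constant, such that $d(\cdot,x_k)\to\psi_\xi$ modulo constants whenever $x_k\in V$ tends to $\xi$. Then the identity of $V$, extended by $\xi\mapsto\psi_\xi$, is a homeomorphism onto the horofunction compactification.
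\end{lemma}

\begin{proof}
Since $V$ is dense, a diagonal argument shows that the map is continuous. Horofunctions are unbounded below, so the map is injective. Its image is compact and contains $V$, so it is onto.
\end{proof}

\subsection{Hybrid compactification}\label{sec:hybrid}
Give the set of weighted multicurves, including $0$, the $\ell^1$ distance between weights. Its quotient by $\Gamma$ is the cone over $\Delta$. The space $\Delta$ is compact, since there are finitely many orbits of multicurves. The map $\trop$ is continuous and equivariant, and $s$ is proper on $\M$ by Mumford's compactness theorem. We define the hybrid compactification as the closure of the graph of $X\mapsto\trop X/(1+s(X))$, in the product of the one-point compactification of $\M$ with the closed unit cone. It is compact and metrizable. Its boundary is all of $\Delta$ by Lemma \ref{lem:strebel}(3) below.

We say that a sequence $X_k\in\T$ has \emph{long cylinders} about $\alpha_1,\dots,\alpha_p$, of moduli $h_{j,k}\to\infty$, if the following holds. There are a surface $X_*\in\T$, disjoint conformally embedded cylinders $C_j=(\R/\Z)\times[0,1]$ in $X_*$ about the $\alpha_j$, and marking preserving homeomorphisms $X_*\to X_k$. These maps are uniformly quasiconformal outside the $C_j$, and they send $C_j$ onto a conformally embedded cylinder $(\R/\Z)\times[0,h_{j,k}]$ by
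$$(x,y)\mapsto(x+\theta_{j,k}\,y,\ h_{j,k}\,y),\qquad|\theta_{j,k}|\le1 .$$

Every sequence leaving the compact subsets of $\M$ has a subsequence with such lifts. Indeed, we may assume that it converges to a stable curve. In plumbing coordinates \cite{Ma}, nearby surfaces are obtained by a small quasiconformal deformation away from the nodes, followed by replacing the $j$th node $zw=0$ with $zw=t_{j,k}$. This produces long cylinders with
$$h_{j,k}=-\frac{1}{2\pi}\log|t_{j,k}|+O(1).$$
Since $\Gamma$ has finite index, we can pass to a further subsequence and change the marking of $X_*$ so that these marked surfaces are lifts of the given points of $\M$.

For a weighted multicurve $A=\sum_j a_j\alpha_j$, put
$$\E_A(\mu)=\sum_j a_j\,i(\alpha_j,\mu)^2,\qquad\mu\in\MF .$$
The following length--area estimates are proved in the appendix.

\begin{lemma}\label{lem:cylinders}
\begin{enumerate}
\item If $X$ contains disjoint annuli about the $\alpha_j$ with moduli $a_j$, then $\Ext_X\ge\E_A$ on $\MF$.
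\item Suppose that $X_k$ has long cylinders, and put $H_k=\sum_j h_{j,k}\alpha_j$. For every simple closed curve $\gamma$ there is a constant $C_\gamma$ with $\Ext_{X_k}(\gamma)\le\E_{H_k}(\gamma)+C_\gamma$. The distance from $\trop X_k$ to $H_k$ is bounded.
\end{enumerate}
\end{lemma}

By the last assertion, our topology records the projective limit of the numbers $-\log|t_{j,k}|$. It is therefore the usual hybrid topology.

\begin{corollary}\label{cor:lifts}
Let $X_k\to\xi$ in the hybrid compactification, and put $s_k=s(X_k)$. After passing to a subsequence, there are lifts $X_k\in\T$, a representative $A$ of $\xi$ and numbers $\epsilon_k\to0$ such that:
\begin{enumerate}
\item $\Ext_{X_k}\ge(1-\epsilon_k)s_k\,\E_A$ on $\MF$;
\item $\Ext_{X_k}(\gamma)/s_k\to\E_A(\gamma)$ for every simple closed curve $\gamma$;
\item any sequence $\mu_k\in\MF$ with $s_k\Ext_{X_k}(\mu_k)\le1$ is relatively compact, and each of its limit points $\mu$ satisfies $i(\mu,\cdot)^2\le\E_A$.
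\end{enumerate}
\end{corollary}

\begin{proof}
Choose lifts with long cylinders such that $h_{j,k}/s_k\to a_j\ge0$, and let $A$ be the sum of the terms $a_j\alpha_j$ with $a_j>0$. By Lemma \ref{lem:cylinders}, $A$ represents $\xi$, and (1) and (2) hold. Minsky's inequality gives $i(\mu_k,\gamma)^2\le\Ext_{X_k}(\gamma)/s_k$, so (3) follows from (2) and the density of weighted curves.
\end{proof}

\section{Horofunctions on moduli space}\label{sec:horo}

\subsection{The function of a weighted multicurve}
Let $A=\sum_j a_j\alpha_j$ and $X\in\T$. By Strebel's theorem on prescribed moduli \cite[\S21]{St} (see also \cite{Wa}), there is a quadratic differential $q$ on $X$, unique up to a positive factor, whose vertical foliation consists of cylinders about the $\alpha_j$ with moduli $t_0a_j$ for some $t_0>0$. Let $\G_{A,X}$ be its Teichm\"uller geodesic, with $\G_{A,X}(0)=X$. Put $\Psi_A=-\frac12\log\md_A$.

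The next lemma identifies $\Psi_A$ with one of the Busemann functions of \cite{Wa}. The uniqueness in part (2) is a case of a result of Azemar \cite{Az}.

\begin{lemma}\label{lem:strebel}
\begin{enumerate}
\item We have $\md_A(X)=t_0$ and
\begin{equation}\label{eq:psi}
e^{2\Psi_A(X)}=\max_{\mu\neq0}\frac{\E_A(\mu)}{\Ext_X(\mu)}\ \ge\ a_j\Ext_X(\alpha_j)\quad\text{for all }j.
\end{equation}
\item The function $\Psi_A$ is $1$-Lipschitz and decreases at unit speed along $\G_{A,X}$. Any segment starting at $X$ along which it decreases at unit speed is part of $\G_{A,X}$.
\item If $A$ represents $\xi\in\Delta$, then $s(\G_{A,X}(t))=e^{2t}\md_A(X)+O(1)$ as $t\to+\infty$, and $\G_{A,X}(t)$ tends to $\xi$ in the hybrid compactification.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the horizontal foliation of $q$. The $j$th cylinder has circumference $i(\alpha_j,F)$, hence area $t_0a_j\,i(\alpha_j,F)^2$. Therefore $\Ext_X(F)=\|q\|=t_0\E_A(F)$. If $X$ contains disjoint annuli of moduli $ta_j$, then $\Ext_X\ge t\E_A$ by Lemma \ref{lem:cylinders}, and evaluating at $F$ gives $t\le t_0$. Taking $t=t_0$ proves the equality in \eqref{eq:psi}. The inequality follows from \eqref{eq:dual}.

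By \eqref{eq:psi} and \eqref{eq:kerckhoff}, $\Psi_A$ is $1$-Lipschitz. Along $\G_{A,X}$ the number $t_0$ is multiplied by $e^{2t}$, so $\Psi_A$ decreases at unit speed. Suppose it also does so along a segment from $X$ to $Y$. Then it decreases at unit speed along the path from $\G_{A,X}(-1)$ through $X$ to $Y$. This path must be a geodesic, so it lies in $\G_{A,X}$.

Finally, moving along $\G_{A,X}$ amounts to lengthening a subcylinder of each vertical cylinder and leaving the rest of the surface conformally unchanged. So (3) follows from Lemma \ref{lem:cylinders}(2).
\end{proof}

Only finitely many curves on $X$ have extremal length below a given bound. By \eqref{eq:psi}, the minimum
$$\Psi_\xi(X)=\min_A\Psi_A(X)$$
over the representatives $A$ of $\xi$ is attained, and only by finitely many $A$. We call these the \emph{best representatives} at $X$. The function $\Psi_\xi$ is $1$-Lipschitz on $\M$.

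\subsection{Limits of distance functions}

\begin{proposition}\label{prop:limit}
If $X_k\to\xi$ in the hybrid compactification, then for every $Y\in\M$,
$$\dM(Y,X_k)-\tfrac12\log s(X_k)\longrightarrow\Psi_\xi(Y).$$
Moreover,
\begin{equation}\label{eq:depth}
\Psi_\xi(X_k)\le-\tfrac12\log s(X_k)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove both statements along a further subsequence of any given subsequence. So we may use the lifts of Corollary \ref{cor:lifts}. Part (1) of that corollary and \eqref{eq:psi} give \eqref{eq:depth}. Together with \eqref{eq:kerckhoff}, they also give, for every $f\in\Gamma$,
$$\dT(fY,X_k)\ge\tfrac12\log\big((1-\epsilon_k)s_k\big)+\Psi_A(fY)\ge\tfrac12\log\big((1-\epsilon_k)s_k\big)+\Psi_\xi(Y).$$
The right side does not depend on $f$. Hence the lower limit in the statement is at least $\Psi_\xi(Y)$.

For the upper limit, choose the lift of $Y$ so that $\Psi_A(Y)=\Psi_\xi(Y)$. By \eqref{eq:kerckhoff},
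$$s_k^{-1/2}e^{\dT(Y,X_k)}=i(\mu_k,\nu_k)$$
for some $\mu_k,\nu_k$ with $s_k\Ext_{X_k}(\mu_k)\le1$ and $\Ext_Y(\nu_k)\le1$. By Corollary \ref{cor:lifts}(3), these pairs form a relatively compact sequence, and every limit point $(\mu,\nu)$ satisfies
$$i(\mu,\nu)\le\E_A(\nu)^{1/2}\le e^{\Psi_A(Y)}.$$
Since $\dM\le\dT$, the upper limit is at most $\Psi_\xi(Y)$.
\end{proof}

We next show that no information is lost by minimizing over markings. Write $A\le B$ if the weight of each curve in $A$ is at most its weight in $B$.

\begin{proposition}\label{prop:compare}
Let $\xi,\eta\in\Delta$ and $c\in\R$. Then $\Psi_\xi\le\Psi_\eta+c$ on $\M$ if and only if $\xi$ and $\eta$ have representatives with $A\le e^{2c}B$.
\end{proposition}

\begin{proof}
If $A\le e^{2c}B$, then $\Psi_{fA}\le\Psi_{fB}+c$ for all $f\in\Gamma$, and we take the minimum over $f$.

Conversely, suppose $\Psi_\xi\le\Psi_\eta+c$. Take a sequence $X_k\to\eta$, with lifts and a representative $B$ of $\eta$ as in Corollary \ref{cor:lifts}. Let $A_k$ be a best representative of $\xi$ at $X_k$. By \eqref{eq:psi} and \eqref{eq:depth},
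$$\E_{A_k}\le(1+o(1))\,e^{2c}\Ext_{X_k}/s_k .$$
On each curve $\gamma$ the right side tends to $e^{2c}\E_B(\gamma)$. All the $A_k$ have the same list of weights, so their components have bounded intersection number with each $\gamma$. Thus only finitely many different $A_k$ occur. One of them, say $A$, occurs infinitely often, and $\E_A\le e^{2c}\E_B$.

It follows that a component of $A$ is disjoint from every curve that is disjoint from $B$. It is therefore a component of $B$. For each component $\beta$ of $B$, there is a curve crossing $\beta$ and no other component. Evaluating $\E_A\le e^{2c}\E_B$ on these curves gives $A\le e^{2c}B$.
\end{proof}

\subsection{Optimal rays}
Farb and Masur \cite{FM1} showed that rays in moduli space are Strebel. The following proposition says exactly which Strebel rays minimize distance from their initial point.

\begin{proposition}\label{prop:rays}
Let $X\in\M$ and $\xi\in\Delta$. The following three sets coincide:
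\begin{enumerate}
\item the rays from $X$ that converge to $\xi$;
\item the rays from $X$ that are optimal for $\Psi_\xi$;
\item the projections of $\G_{A,X}|_{[0,\infty)}$, where $A$ is a best representative of $\xi$ at $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
A ray in (1) is in (2) by Proposition \ref{prop:limit}.

Let $\mathbf R$ be a lift, starting at $X$, of a ray in (2). Let $A$ be a best representative at $\mathbf R(1)$. Then
$$\Psi_\xi(X)\le\Psi_A(X)\le\Psi_A(\mathbf R(1))+1=\Psi_\xi(X).$$
So $A$ is a best representative at $X$, and $\Psi_A$ decreases at unit speed on $\mathbf R|_{[0,1]}$. By Lemma \ref{lem:strebel}(2), $\mathbf R$ is the forward half of $\G_{A,X}$.

Finally, let $A$ be a best representative at $X$. Then $\Psi_\xi(\G_{A,X}(t))\le\Psi_A(X)-t=\Psi_\xi(X)-t$. Since $\Psi_\xi$ is $1$-Lipschitz on $\M$, we get $\dM(X,\G_{A,X}(t))\ge t$ for $t\ge0$, so the projection is a ray. It converges to $\xi$ by Lemma \ref{lem:strebel}(3).
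\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Suppose that $\Psi_\xi-\Psi_\eta$ is a constant $c$. Exchanging $\xi$ and $\eta$ if necessary, assume $c\le0$. Proposition \ref{prop:compare} gives representatives with $A\le B$. As $|A|=|B|=1$, we have $A=B$ and $\xi=\eta$. The first two assertions now follow from Proposition \ref{prop:limit} and Lemma \ref{lem:criterion}. The assertion about rays follows from Proposition \ref{prop:rays}.
\end{proof}

\section{Optimal geodesics for pairs of tropical curves}\label{sec:lines}

Let $A=\sum_j a_j\alpha_j$ and $B=\sum_l b_l\beta_l$. For vectors $x,y$ with nonnegative entries, define measured foliations
$$F_x=\sum_j\sqrt{a_j}\,x_j\,\alpha_j,\qquad F'_y=\sum_l\sqrt{b_l}\,y_l\,\beta_l .$$
Then $i(F_x,F'_y)=x^{\mathsf T}Ny$. With maxima taken over nonnegative unit vectors, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
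\E_A(\nu)^{1/2}=\max_x i(F_x,\nu),\qquad I(A,B)=\max_{x,y}i(F_x,F'_y)=\max_x\E_B(F_x)^{1/2}.
\end{equation}

\subsection{The Gromov product}
Miyachi \cite{Miy2} extended the Gromov product of $\T$ continuously to the boundary. On the quotient we again need a bound that is uniform in the marking.

\begin{lemma}\label{lem:product}
For all $X,Y\in\T$,
$$\log I(A,B)\le\Psi_A(X)+\dT(X,Y)+\Psi_B(Y).$$
\end{lemma}

\begin{proof}
For a unit vector $x$, equations \eqref{eq:dual}, \eqref{eq:CS} and \eqref{eq:psi} give $\Ext_X(F_x)^{1/2}\le e^{\Psi_A(X)}$. Likewise $\Ext_Y(F'_y)^{1/2}\le e^{\Psi_B(Y)}$ for a unit vector $y$. Apply \eqref{eq:kerckhoff} to $e^{-\Psi_A(X)}F_x$ and $e^{-\Psi_B(Y)}F'_y$, and maximize over $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}(1)]
Put $s_k=s(X_k)$ and $s'_k=s(Y_k)$. Apply Lemma \ref{lem:product} to lifts realizing $\dM(X_k,Y_k)$ and to best representatives at these lifts. With \eqref{eq:depth}, this gives
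$$\log I(\xi,\eta)\le\dM(X_k,Y_k)-\tfrac12\log(s_ks'_k)+o(1).$$

For the opposite inequality, pass to a subsequence and take lifts and representatives $A,B$ as in Corollary \ref{cor:lifts}. After translating $B$ and all the $Y_k$ by one element of $\Gamma$, we may assume that $(A,B)$ is a minimal pair. By \eqref{eq:kerckhoff},
$$(s_ks'_k)^{-1/2}e^{\dT(X_k,Y_k)}=i(\mu_k,\nu_k),$$
where $s_k\Ext_{X_k}(\mu_k)\le1$ and $s'_k\Ext_{Y_k}(\nu_k)\le1$. By Corollary \ref{cor:lifts}(3) and \eqref{eq:CS}, these pairs form a relatively compact sequence, and each limit point satisfies
$$i(\mu,\nu)\le\E_A(\nu)^{1/2}=\max_x i(F_x,\nu)\le\max_x\E_B(F_x)^{1/2}=I(A,B)=I(\xi,\eta).$$
Since $\dM\le\dT$, this completes the proof.
\end{proof}

\subsection{Classification of lines}
The next lemma is the Perron--Frobenius argument of \cite[\S4]{LST}, which for multicurves goes back to Thurston \cite{Th}. We repeat it because we need the eigenvalue.

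\begin{lemma}\label{lem:PF}
There is a point $X\in\T$ such that $\G_{B,X}$ is the reverse of $\G_{A,X}$ if and only if $A$ and $B$ fill $S$. In that case the geodesic $\G_{A,X}$ is unique up to translation of the parameter. It has a parametrization $\G_{A,B}$ with
$$\md_A(\G_{A,B}(0))=\md_B(\G_{A,B}(0))=1/I(A,B).$$
\end{lemma}

\begin{proof}
Such a point carries a quadratic differential with vertical foliation $F_x$ and horizontal foliation $F'_y$, for some positive vectors $x,y$. This forces $A$ and $B$ to fill. If they fill, each pair of positive vectors determines a unique differential with these foliations \cite{GM}.

Its cylinder about $\alpha_j$ has height $\sqrt{a_j}x_j$ and circumference $i(\alpha_j,F'_y)=(Ny)_j/\sqrt{a_j}$. So the modulus is $a_jx_j/(Ny)_j$. Similarly, the cylinder about $\beta_l$ has modulus $b_ly_l/(N^{\mathsf T}x)_l$. The moduli are proportional to the weights exactly when $Ny$ is a multiple of $x$ and $N^{\mathsf T}x$ is a multiple of $y$.

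The union of a filling pair is connected, so $NN^{\mathsf T}$ is irreducible. By the Perron--Frobenius theorem, $x$ and $y$ exist and are unique up to positive factors. Changing these factors only translates the geodesic. For unit vectors we have $Ny=I(A,B)x$ and $N^{\mathsf T}x=I(A,B)y$, which gives the stated moduli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}(2)]
Lift a line from $\eta$ to $\xi$ to $\T$ and apply Proposition \ref{prop:rays} to its two halves. The proof of that proposition shows that the lifted halves are forward halves of $\G_{A,X}$ and $\G_{B,X}$, for some representatives $A$ of $\xi$ and $B$ of $\eta$. By Lemma \ref{lem:PF}, $A$ and $B$ fill, and the lift is $\G_{A,B}$ up to translation.

Now let $(A,B)$ be any filling pair of representatives, and write $\G=\G_{A,B}$. By Lemma \ref{lem:strebel}(3), as $t\to+\infty$ we have $\G(t)\to\xi$, $\G(-t)\to\eta$ and $s(\G(\pm t))=e^{2t}/I(A,B)+O(1)$. Part (1) of the theorem gives
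$$2t-\dM(\G(-t),\G(t))\longrightarrow\log I(A,B)-\log I(\xi,\eta).$$
The left side is nonnegative and nondecreasing in $t\ge0$. It vanishes identically exactly when $\G$ projects to a line. So $\G$ projects to a line if and only if $(A,B)$ is minimal.

Suppose two parametrized Teichm\"uller geodesics have the same projection. As $\Gamma$ is countable, one element of $\Gamma$ matches them at two different times, and hence at all times. The pair $(A,B)$ is recovered from $\G_{A,B}$ by reading off the cylinders and their moduli. This proves the bijection.

Minimal pairs have bounded total intersection number. A filling pair determines a decomposition of $S$ into one square for each intersection point, so there are finitely many orbits of filling minimal pairs.
\end{proof}

\section{Convergence of geodesics and examples}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
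Suppose that infinitely many of the segments meet a compact set. A subsequence of them converges to a line. By Proposition \ref{prop:limit}, its two halves are optimal for $\Psi_\xi$ and $\Psi_\eta$. By Proposition \ref{prop:rays}, it runs from $\eta$ to $\xi$. So some minimal pair fills, and this proves the second assertion.

Now assume that all minimal pairs fill, so that $I(\xi,\eta)>0$. It remains to show that the segments meet a fixed compact set. By Theorem \ref{thm:lines}(1), for large $k$ the $k$th segment contains a point $Z_k$ with
$$\dM(X_k,Z_k)=\tfrac12\log s(X_k),\qquad \dM(Y_k,Z_k)=\tfrac12\log s(Y_k)+\log I(\xi,\eta)+o(1).$$
By \eqref{eq:depth},
$$\Psi_\xi(Z_k)\le o(1),\qquad\Psi_\eta(Z_k)\le\log I(\xi,\eta)+o(1).$$
Let $A_k$ and $B_k$ be best representatives at $Z_k$. Lemma \ref{lem:product} shows that $I(A_k,B_k)\to I(\xi,\eta)$. The possible values are discrete, so for large $k$ the pair $(A_k,B_k)$ is minimal, and hence fills.

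By \eqref{eq:psi}, the components of $A_k$ and $B_k$ have bounded extremal length on $Z_k$. Every curve crosses one of them. By Minsky's inequality, the extremal lengths of all curves on $Z_k$ are bounded below, so the $Z_k$ stay in a compact subset of $\M$.
\end{proof}

The next proof uses the well-known fact that intersection numbers can be read from the homology of a finite cover.

\begin{proof}[Proof of Corollary \ref{cor:virtual}]
Necessity was shown in the proof of Theorem \ref{thm:lines}(2). Conversely, a geodesic whose foliations are weighted multicurves is $\G_{A,B}$, where the weights of $A$ and $B$ are the normalized moduli of its cylinders. The norm of a nonnegative matrix is monotone in the entries. So it suffices to find $\Gamma$ of finite index such that
\begin{equation}\label{eq:monotone}
i(\alpha_j,f\beta_l)\ge i(\alpha_j,\beta_l)\qquad\text{for all }j,l\text{ and all }f\in\Gamma .
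\end{equation}

Orient the curves and realize them as hyperbolic geodesics. The crossings of $\alpha_j$ with $\beta_l$ correspond to distinct double cosets $\langle\alpha_j\rangle w\langle\beta_l\rangle$ in $\pi_1(S)$. Such double cosets are closed in the profinite topology \cite{Ni}. Hence there is a finite characteristic cover $S'\to S$ in whose deck group they remain distinct, for each $j,l$. Let $\alpha'$ and $\beta'$ be components of the preimages of $\alpha_j$ and $\beta_l$. All their crossings lie over a single crossing in $S$, so they all have the same sign. Thus $i(\alpha',\beta')=|\alpha'\cdot\beta'|$, where the dot denotes algebraic intersection number.

Choose an integer $r$ greater than twice each of these numbers. Let $\Gamma$ consist of the mapping classes $f$ having a lift $f'$ that acts trivially on $H_1(S';\Z/r)$. This is a subgroup of finite index. For $f\in\Gamma$ we have $\alpha'\cdot f'\beta'\equiv\alpha'\cdot\beta'$ modulo $r$, and so
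$$i(\alpha',f'\beta')\ge|\alpha'\cdot f'\beta'|\ge|\alpha'\cdot\beta'|=i(\alpha',\beta').$$
Summing over $\alpha'$ and $\beta'$ and dividing by the degree of the cover gives \eqref{eq:monotone}.
\end{proof}

\begin{example}
Let $\M=\M_{0,n}$ with $n\ge4$. Let $\xi$ and $\eta$ be trivalent metric trees such that no interior edge of $\xi$ induces the same partition of the marked points as an interior edge of $\eta$. For instance, take the trees dual to two triangulations of an $n$-gon without a common diagonal. Any representatives are pants decompositions with no common curve, so they fill. Hence $\xi$ and $\eta$ are joined by a line, for all choices of edge lengths.
\end{example}

\begin{example}
The space $\M_2$ contains no line. There are two types of pants decomposition in genus two: one has three nonseparating curves, and the other has a separating curve and two nonseparating ones. If $\xi$ and $\eta$ can be represented in a common pants decomposition, then $I(\xi,\eta)=0$ and no minimal pair fills.

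Otherwise, up to exchanging them, $\xi$ consists of three nonseparating curves with weights $a_1\le a_2\le a_3$, and $\eta$ contains a separating curve of weight $b$. The separating curve must cross some $\alpha_j$ at least twice, so $N$ has an entry at least $2\sqrt{a_1b}$. If the pair fills, there is another nonzero entry in the same row or column, and $I(A,B)>2\sqrt{a_1b}$. But $\eta$ can be represented using only $\alpha_2$, $\alpha_3$ and a separating curve that is disjoint from them and crosses $\alpha_1$ twice. This gives $I(A,B)=2\sqrt{a_1b}$. So again no minimal pair fills.
\end{example}

\begin{remark}
Theorem \ref{thm:lines} reduces the existence of a line in $\M_g$ to a question about intersection numbers. We have not settled that question for $g\ge3$.
\end{remark}

\section{Horofunctions of the Kobayashi distance}\label{sec:kob}

In this section $V=\overline V\setminus D$ is hyperbolically embedded. Let $\kappa$ be its infinitesimal Kobayashi metric, normalized so that the unit disc $\D$ has curvature $-4$. The Kobayashi distance $d$ is the length metric of $\kappa$ and induces the usual topology. Holomorphic maps do not increase Kobayashi distances, and the Kobayashi distance of a product is the maximum over the factors. See \cite{Ko}.

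Let $D_j$ be the components of $D$. Choose a section $\sigma_j$ of $\mathcal O(D_j)$ defining $D_j$, and a smooth Hermitian metric such that
$$u_j=-\log\|\sigma_j\|\ge2 .$$
Put $s=\sum_j u_j$.

A point of $\Delta(D)$ is a pair $\xi=(W,m)$. Here $m=(m_j)$ is a nonnegative vector with sum $1$ and support $J$, and $W$ is a connected component of $D_J=\bigcap_{j\in J}D_j$. The point $\xi$ lies in the smallest closed cell containing $\eta=(W',m')$ exactly when $W'\subset W$. In that case $J$ is contained in the support $J'$ of $m'$.

The hybrid compactification $V\sqcup\Delta(D)$ is compact and metrizable, and $V$ is dense in it; see \cite{BJ} for the construction. A sequence $x_k\in V$ tends to $(W,m)$ when it approaches $W$ in $\overline V$ and $u_j(x_k)/s(x_k)\to m_j$ for all $j$.

\subsection{Lower and upper bounds}

\begin{lemma}\label{lem:lipschitz}
There is an increasing function $\lambda$ on $[2,\infty)$, with $\lambda(u)-\frac12\log u\to0$ as $u\to\infty$, such that each $v_j=\lambda(u_j)$ is $1$-Lipschitz on $(V,d)$.
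\end{lemma}

\begin{proof}
Let $f\colon\D\to V$ be holomorphic and put $h=u_j\circ f$. The form $dd^cu_j$ extends smoothly to $\overline V$, since it is a multiple of the curvature of $\mathcal O(D_j)$. Because $V$ is hyperbolically embedded, $\|f'(z)\|\le C/(1-|z|)$ in a Hermitian metric of $\overline V$. So the Laplacian of $h$ is at most $C/(1-|z|)^2$ in absolute value, with $C$ independent of $f$. By Lemma \ref{lem:gradient} in the appendix, $|\nabla h(0)|\le2h(0)+C_1\log h(0)$. By the definition of $\kappa$, this means
$$|du_j|\le(2u_j+C_1\log u_j)\,\kappa .$$
Now take
$$\lambda(u)=\frac12\log u+\int_u^\infty\Big(\frac1{2w}-\frac1{2w+C_1\log w}\Big)dw .$$
The integral converges, and $\lambda'(u)=1/(2u+C_1\log u)$.
\end{proof}

In particular all the $u_j$ are bounded on bounded sets, so $(V,d)$ is a proper geodesic space. For $\xi=(W,m)$ with support $J$, define
$$\phi_\xi=\max_{j\in J}\big(\tfrac12\log m_j-v_j\big).$$
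If $x_k\to\xi$ and $s_k=s(x_k)$, then $v_j(x_k)=\frac12\log(m_js_k)+o(1)$ for $j\in J$. Lemma \ref{lem:lipschitz} therefore gives
\begin{equation}\label{eq:lower}
d(z,x_k)-\tfrac12\log s_k\ge\phi_\xi(z)-o(1),\qquad\text{uniformly in }z\in V .
\end{equation}
Near $W$ this bound is almost attained.

\begin{lemma}\label{lem:upper}
Let $x_k\to\xi=(W,m)$ and $\epsilon>0$. For all $z\in V$ sufficiently close to $W$,
$$\limsup_{k\to\infty}\big(d(z,x_k)-\tfrac12\log s_k\big)\le\phi_\xi(z)+\epsilon .$$
\end{lemma}

\begin{proof}
Choose finitely many coordinate polydiscs $U$ centered on $W$, each relatively compact in a larger chart in which $D$ is a union of coordinate hyperplanes. We require the concentric polydiscs $U'$ of radius $1/2$ to cover $W$. Each $U\cap V$ is a product of discs and punctured discs. If $D_j\cap U=\{z_j=0\}$, then $u_j+\log|z_j|$ is bounded on $U$.

In the punctured disc, two points of absolute values $e^{-w}$ and $e^{-w'}$ are at distance at most $\frac12|\log(w/w')|+\pi/(2w)$. The product formula then gives, for $x,y\in U'\cap V$,
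\begin{equation}\label{eq:chart}
d(x,y)\le\max\Big\{\ \max_{j\in J}\frac12\Big|\log\frac{u_j(x)}{u_j(y)}\Big|+\frac C\rho\ ,\quad\frac12\log\omega+C\ \Big\}.
\end{equation}
Here $\rho$ is the least of the numbers $u_j(x),u_j(y)$ with $j\in J$, and $\omega$ is the greatest of $2$ and the numbers $u_j(x),u_j(y)$ with $j\notin J$.

Fix $z\in V$ in one of the sets $U'$, and put $\rho_z=\min_{j\in J}u_j(z)$. By splitting the sequence into finitely many subsequences, we may assume that all $x_k$ lie in a single set $U'$. Since $W$ is connected, there is a chain $U'_0,\dots,U'_p$ with $z\in U'_0$ and $x_k\in U'_p$, in which consecutive members meet on $W$. The number $p\ge 0$ is bounded by the number of charts. For $1\le l\le p$, choose a point $w_l\in U'_{l-1}\cap U'_l\cap W$ that lies on no $D_j$ with $j\notin J$.

Let $T$ be large. Put $y_0=z$. For $1\le l\le p$, let $y_l\in V$ have the same coordinates as $w_l$ in the chart $U_l$, except that its coordinate $z_j$ is $\exp(-e^{2lT}u_j(z))$ for $j\in J$. Then
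$$u_j(y_l)=e^{2lT}u_j(z)+O(1),\qquad j\in J .$$
As $T\to\infty$, the point $y_l$ tends to $w_l$. So it lies in $U'_{l-1}\cap U'_l$, and the numbers $u_j(y_l)$ with $j\notin J$ stay bounded. We can therefore fix $T$, depending on $z$, so that the first term in \eqref{eq:chart} is the larger one for each pair $y_{l-1},y_l$. This gives
$$d(y_{l-1},y_l)\le T+C'/\rho_z,$$
with $C'$ independent of $z$ and $T$.

For the pair $y_p,x_k$, the first term in \eqref{eq:chart} is $\frac12\log s_k+O(1)$ as $k\to\infty$, while $\omega=o(s_k)$. So for large $k$ the first term is again the larger one, and
$$d(y_p,x_k)\le\max_{j\in J}\frac12\log\frac{u_j(x_k)}{u_j(z)}-pT+\frac{C'}{\rho_z}.$$
When we add these inequalities, the terms in $T$ cancel. We obtain
$$\limsup_{k\to\infty}\big(d(z,x_k)-\tfrac12\log s_k\big)\le\max_{j\in J}\frac12\log\frac{m_j}{u_j(z)}+\frac{(p+1)C'}{\rho_z}.$$
As $z$ approaches $W$, we have $\rho_z\to\infty$, and the right side is $\phi_\xi(z)+o(1)$.
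\end{proof}

\subsection{Uniqueness of the limit}
Let $x_k\to\xi=(W,m)$. By \eqref{eq:lower} and Lemma \ref{lem:upper}, the $1$-Lipschitz functions $d(\cdot,x_k)-\frac12\log s_k$ form a relatively compact sequence. Call any subsequential limit, for any such sequence $x_k$, a \emph{limit function at $\xi$}. It is a horofunction.

\begin{lemma}\label{lem:limitfunction}
A limit function $\psi$ at $\xi=(W,m)$ has the following properties.
\begin{enumerate}
\item $\psi\ge\phi_\xi$ on $V$, and $\psi(z)-\phi_\xi(z)\to0$ as $z$ approaches $W$.
\item If $\psi(z_k)\to-\infty$, then $z_k$ approaches $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates \eqref{eq:lower} and Lemma \ref{lem:upper}.

For (2), let $O$ be an open neighborhood of $W$ in $\overline V$ whose boundary misses $D_J$. There are arbitrarily small such neighborhoods. On $\partial O$ the function $\min_{j\in J}u_j$ is bounded, so $\phi_\xi\ge-C$ on $\partial O\cap V$. Let $y\in V\setminus O$. For large $k$, a segment from $y$ to $x_k$ contains a point $y_k\in\partial O$. Since $d(y,x_k)\ge d(y_k,x_k)$, the uniform bound \eqref{eq:lower} gives $\psi(y)\ge-C$. Thus $\psi$ is bounded below outside $O$.
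\end{proof}

\begin{proposition}\label{prop:compareV}
Let $\psi$ and $\psi'$ be limit functions at $\xi=(W,m)$ and $\eta=(W',m')$, and let $c\in\R$. Then $\psi\le\psi'+c$ on $V$ if and only if $W'\subset W$ and $m_j\le e^{2c}m'_j$ for all $j$.
\end{proposition}

\begin{proof}
Suppose $W'\subset W$ and $m\le e^{2c}m'$. Then $\phi_\xi\le\phi_\eta+c$. Given $y\in V$, let $\mathbf R$ be a ray from $y$ that is optimal for $\psi'$. Since $\psi$ is $1$-Lipschitz,
$$\psi(y)-\psi'(y)\le\psi(\mathbf R(t))-\psi'(\mathbf R(t))\qquad\text{for all }t\ge0.$$
By Lemma \ref{lem:limitfunction}(2), $\mathbf R(t)$ approaches $W'$, and hence $W$. By Lemma \ref{lem:limitfunction}(1), the right side equals $\phi_\xi(\mathbf R(t))-\phi_\eta(\mathbf R(t))+o(1)$. So $\psi(y)-\psi'(y)\le c$.

Conversely, suppose $\psi\le\psi'+c$, and take a sequence $y_k\to\eta$. By Lemma \ref{lem:limitfunction}(1), $\psi'(y_k)=-\frac12\log s(y_k)+o(1)$. So for $j\in J$,
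$$\tfrac12\log m_j-v_j(y_k)\le\psi(y_k)\le c-\tfrac12\log s(y_k)+o(1).$$
It follows that $u_j(y_k)\to\infty$ and, in the limit, that $m_j\le e^{2c}m'_j$. In particular $J\subset J'$, so $W'$ is a connected subset of $D_J$. Also $\psi(y_k)\to-\infty$, so $y_k$ approaches both $W$ and $W'$. These compact sets therefore meet, and $W'\subset W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kobayashi}]
Proposition \ref{prop:compareV} with $\eta=\xi$ and $c=0$ shows that there is only one limit function $\psi_\xi$ at $\xi$. Hence $d(\cdot,x_k)-\frac12\log s(x_k)\to\psi_\xi$ whenever $x_k\to\xi$.

If $\psi_\xi-\psi_\eta$ is a constant $c$, the proposition gives $W=W'$ and $m=e^{2c}m'$. Both vectors have sum $1$, so $\xi=\eta$. The theorem follows from Lemma \ref{lem:criterion}.
\end{proof}

\begin{remark}
A condition on the compactification is needed, and not only on $V$. In dimension at least two, blowing up a smooth point of $D$ leaves $V$ unchanged but attaches an extra edge to the dual complex.
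\end{remark}

\appendix

\section{Lemmas on annuli and harmonic functions}

\begin{proof}[Proof of Lemma \ref{lem:cylinders}]
Let $\gamma$ be a simple closed curve and put $n_j=i(\alpha_j,\gamma)$.

(1) Write the $j$th annulus as a flat cylinder of circumference $1$ and height $a_j$. Consider the conformal metric equal to $n_j$ times the flat metric on this cylinder, and to zero outside the cylinders. Its area is $\E_A(\gamma)$. Any curve homotopic to $\gamma$ crosses the $j$th cylinder at least $n_j$ times, so its length is at least $\E_A(\gamma)$. Hence $\Ext_X(\gamma)\ge\E_A(\gamma)$. The inequality extends to $\MF$ by density.

(2) We may assume $h_{j,k}\ge1$. Choose an open annulus about $\gamma$ in $X_*$ that meets $C_j$ in $n_j$ vertical strips of width $1/n_j$. Choose a Lipschitz function on this annulus, with boundary values $0$ and $1$, that is an affine function of $x$ on each strip. Transport the annulus and the function to $X_k$.

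Outside the cylinders the Dirichlet energy is bounded, by uniform quasiconformality. On the $j$th cylinder it equals $n_j^2h_{j,k}(1+\theta_{j,k}^2/h_{j,k}^2)$. By the Dirichlet principle, the total energy is at least the reciprocal of the modulus of the annulus, and hence at least $\Ext_{X_k}(\gamma)$. This proves the first assertion.

The $j$th cylinder shows that $1/\Ext_{X_k}(\alpha_j)\ge h_{j,k}$. Take $\gamma$ crossing $\alpha_j$ and no other $\alpha_l$. Minsky's inequality gives
$$1/\Ext_{X_k}(\alpha_j)\le\Ext_{X_k}(\gamma)/n_j^2\le h_{j,k}+C_\gamma .$$
Any other component of $\trop X_k$ is disjoint from all the $\alpha_j$. It therefore crosses a member of a fixed finite set of curves disjoint from the $\alpha_j$. These curves have bounded extremal length by the first assertion, so the component has bounded weight by Minsky's inequality. As $\trop X_k$ has at most $3g-3+n$ components, its distance to $H_k$ is bounded.
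\end{proof}

\begin{lemma}\label{lem:gradient}
Let $h\ge2$ be a smooth function on $\D$ with $|h_{xx}+h_{yy}|\le C/(1-|z|)^2$. Then
$$|\nabla h(0)|\le2h(0)+C_1\log h(0),$$
where $C_1$ depends only on $C$.
\end{lemma}

\begin{proof}
Put $r=1-1/h(0)\ge1/2$. On the disc $|z|\le r$ write $h=H+P$, where $H$ is harmonic and $P$ vanishes on the boundary. Let $G$ be the Green function of this disc. For $|w|=\rho$,
$$2\pi G(0,w)=\log\frac r\rho\le\frac{r-\rho}\rho,\qquad 2\pi|\nabla_zG(0,w)|=\frac1\rho-\frac\rho{r^2}\le\frac{4(r-\rho)}\rho .$$
Therefore
$$|P(0)|+|\nabla P(0)|\le5C\int_0^r\frac{r-\rho}{(1-\rho)^2}\,d\rho\le5C\log\frac1{1-r}=5C\log h(0).$$
The function $H$ is positive, so Harnack's inequality gives $|\nabla H(0)|\le2H(0)/r$. The lemma follows, since $H(0)\le h(0)+|P(0)|$ and $2h(0)/r\le2h(0)+4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} D. Abramovich, L. Caporaso and S. Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 765--809.

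\bibitem{Az} A. Azemar, \emph{A qualitative description of the horoboundary of the Teichm\"uller metric}, arXiv:2108.11698.

\bibitem{AF} A. Azemar and M. Fortier Bourque, \emph{Busemann points are nowhere dense}, arXiv:2501.17262.

\bibitem{BJ} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017), 87--139.

\bibitem{CGP} M. Chan, S. Galatius and S. Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$}, J. Amer. Math. Soc. 34 (2021), 565--594.

\bibitem{FM1} B. Farb and H. Masur, \emph{Teichm\"uller geometry of moduli space, I: distance minimizing rays and the Deligne--Mumford compactification}, J. Differential Geom. 85 (2010), 187--227.

\bibitem{FM2} B. Farb and H. Masur, \emph{Teichm\"uller geometry of moduli space, II: $\mathcal M(S)$ seen from far away}, Contemp. Math. 510 (2010), 71--79.

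\bibitem{GM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991), 209--237.

\bibitem{Gr} M. Green, \emph{The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $P_n$, and related results}, Proc. Amer. Math. Soc. 66 (1977), 109--113.

\bibitem{Gro} M. Gromov, \emph{Hyperbolic manifolds, groups and actions}, Ann. of Math. Stud. 97 (1981), 183--213.

\bibitem{JM} L. Ji and R. MacPherson, \emph{Geometry of compactifications of locally symmetric spaces}, Ann. Inst. Fourier 52 (2002), 457--559.

\bibitem{Ke} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem{Ko} S. Kobayashi, \emph{Hyperbolic Complex Spaces}, Springer, 1998.

\bibitem{Le} E. Leuzinger, \emph{Reduction theory for mapping class groups and applications to moduli spaces}, J. Reine Angew. Math. 649 (2010), 11--31.

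\bibitem{LS} L. Liu and W. Su, \emph{The horofunction compactification of Teichm\"uller metric}, arXiv:1012.0409.

\bibitem{LST} X. Lou, W. Su and D. Tan, \emph{Optimal geodesics for boundary points of the Gardiner--Masur compactification}, arXiv:2210.05198.

\bibitem{Ma} H. Masur, \emph{The extension of the Weil--Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. 43 (1976), 623--635.

\bibitem{Mi} Y. Minsky, \emph{Teichm\"uller geodesics and ends of hyperbolic $3$-manifolds}, Topology 32 (1993), 625--647.

\bibitem{Miy1} H. Miyachi, \emph{Extremal length boundary of the Teichm\"uller space contains non-Busemann points}, Trans. Amer. Math. Soc. 366 (2014), 5409--5430.

\bibitem{Miy2} H. Miyachi, \emph{Unification of extremal length geometry on Teichm\"uller space via intersection number}, Math. Z. 278 (2014), 1065--1095.

\bibitem{MS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984), 401--476.

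\bibitem{Ni} G. Niblo, \emph{Separability properties of free groups and surface groups}, J. Pure Appl. Algebra 78 (1992), 77--84.

\bibitem{Od} Y. Odaka, \emph{Tropical geometric compactification of moduli, II: $A_g$ case and holomorphic limits}, Int. Math. Res. Not. (2019), 6614--6660.

\bibitem{Ro} H. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Ann. of Math. Stud. 66 (1971), 369--383.

\bibitem{St} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{Th} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\bibitem{Wa} C. Walsh, \emph{The asymptotic geometry of the Teichm\"uller metric}, Geom. Dedicata 200 (2019), 115--152.

\end{thebibliography}

\end{document}
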